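\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sH}{\mathfrak H}
\newcommand{\sfi}{\mathsf i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the antitonicity theorems]
{A short proof of the antitonicity theorems for selfadjoint relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems of Behrndt, Hassi, de Snoo, and Wietsma describe, by means of
inertia, when an inequality between semibounded selfadjoint relations is
reversed by $H\mapsto H^{-1}$ and when it is preserved by $H\mapsto -H^{-1}$.
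Both are proved here by one algebraic argument. A linear fractional transform
which commutes with the inversion turns the relations into bounded invertible
operators, and then a square is completed in two ways. No perturbations or
limits are involved.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_1\le H_2$ be invertible selfadjoint matrices. Their inverses satisfy
$H_2^{-1}\le H_1^{-1}$ precisely when $H_1$ and $H_2$ have equally many
negative eigenvalues; see \cite{BNS}. Versions of this fact for boundedly
invertible operators are due to Derkach and Malamud, to Shmul'yan, and to Hassi
and Nordstr\"om; see \cite{HN,Sh} and the references in
\cite[Section~3.1]{BHSW}. When kernels are allowed, the inverses become
relations (multivalued operators), and the inequalities $H_2^{-1}\le H_1^{-1}$
and $-H_1^{-1}\le -H_2^{-1}$ are no longer equivalent. Behrndt, Hassi, de Snoo,
and Wietsma characterized each of them in \cite[Theorems~3.2 and~3.4]{BHSW}.
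Their results read as follows, with $\sfi^-_j$ and $\sfi^0_j$ standing for the
dimensions of the negative spectral subspace and of the kernel of $H_j$.

\begin{theorem}\label{first}
Suppose that the selfadjoint relations $H_1\le H_2$ in a Hilbert space are
bounded from below, that their ranges are closed, and that
$\sfi_1^-+\sfi_1^0<\infty$. Then $-H_1^{-1}$ and $-H_2^{-1}$ are bounded from
below, and
\[
 -H_1^{-1}\le -H_2^{-1}\quad\Longleftrightarrow\quad
 \sfi_1^-+\sfi_1^0=\sfi_2^-+\sfi_2^0 .
\]
\end{theorem}

\begin{theorem}\label{second}
Suppose that the selfadjoint relations $H_1\le H_2$ in a Hilbert space are
bounded from below and that $\sfi_1^-<\infty$. Then $H_1^{-1}$ and $H_2^{-1}$
are bounded from below, and
\[
 H_2^{-1}\le H_1^{-1}\quad\Longleftrightarrow\quad \sfi_1^-=\sfi_2^- .
\]
\end{theorem}

The proof in \cite{BHSW} appears to be the only one in the literature at this
level of generality. The theorems are quoted in \cite{BH}, while the recent
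paper \cite{FG} deals with Moore--Penrose inverses of bounded operators under
geometric hypotheses. The argument in \cite{BHSW} has four stages. First, the
bounded invertible case is settled by a factorization theorem of K\"othe and a
block congruence. Theorem~\ref{first} is then reached by shifting the
relations, passing to resolvents, and removing the shifts in two strong
resolvent limits, which rest on a monotone convergence theorem for relations.
Theorem~\ref{second} is deduced from it by further shifts and two further
limits. The necessity of the inertia conditions comes from separate
inequalities, based on a description of the ordering by square roots.

The purpose of this note is to replace these stages by a single computation,
which gives both directions of both theorems. It is built on the function
\begin{equation}\label{phi}
 \varphi(t)=\frac{at+\eps}{t+a}=a-\frac{a^2-\eps}{t+a},
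 \qquad a>1,\quad \eps=\pm1,
\end{equation}
which satisfies $\varphi(\eps/t)=\eps/\varphi(t)$. For large $a$ its pole lies
to the left of all the spectra involved, so that $\varphi(H_j)$ is an affine
function of the very resolvent which defines the ordering. Its zero $-\eps/a$
lies in a spectral gap next to the origin, and the sign $\eps$ decides whether
$\ker H_j$ is counted as negative. Thus the problem for $H_1$ and $H_2$ is
\emph{equivalent} to the one for the bounded invertible operators
$\varphi(H_1)$ and $\varphi(H_2)$, and nothing has to be approximated.

The tools themselves are classical. Linear fractional transforms of semibounded
operators go back to Kre\u{\i}n \cite{K}, and a spectral mapping identity is
already part of the proof in \cite{BHSW}. The bounded case is treated by
comparing two Schur complements, which is Haynsworth's method \cite{H}. This
method also underlies the block congruence in \cite[Theorem~3.1]{BHSW}, credited
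there to Hassi and Nordstr\"om, and the resulting identity is known for
matrices; cf.\ \cite{T,BCLS2}. The contribution of this note is the use of
\eqref{phi}, which allows that identity to be applied directly.

Section~\ref{prelim} fixes the terminology and Section~\ref{main} contains the
proof. Apart from the basic description of selfadjoint relations, only the
spectral theorem and the closed graph theorem are taken for granted.

\section{Ordering and negative index of selfadjoint relations}\label{prelim}

Throughout, $\sH$ is a complex Hilbert space, which need not be separable.
Dimensions take values in $\{0,1,2,\dots,\infty\}$. Bounded operators are
understood to be everywhere defined.

\subsection{Selfadjoint relations and their inverses}

A relation $H$ is a linear subspace of $\sH\times\sH$; operators are identified
with their graphs. One writes $\mul H=\{k:\{0,k\}\in H\}$, and $H^{-1}$, $-H$,
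and $H+a$ consist of the pairs $\{k,h\}$, $\{h,-k\}$, and $\{h,k+ah\}$,
respectively, where $\{h,k\}\in H$.

A selfadjoint relation $H$ is the orthogonal sum of $\{0\}\times\mul H$ and a
selfadjoint operator $H_s$ in $(\mul H)^\perp$; see \cite[Chapter~1]{BHS}. Let
$\sigma(H)$ and $E(\cdot)$ be the spectrum and the spectral measure of $H_s$.
Inversion interchanges $\ker H$ and $\mul H$, and on the orthogonal complement
of their sum it inverts an injective selfadjoint operator. Hence $\pm H^{-1}$
is selfadjoint and
\begin{equation}\label{spec}
 \sigma(\pm H^{-1})\setminus\{0\}=\{\,\pm1/t:\ t\in\sigma(H),\ t\ne0\,\}.
\end{equation}

\subsection{Ordering}

A real number $a$ will be called \emph{admissible} for $H$ if
$\sigma(H)\subset(-a,\infty)$, and $H$ is \emph{bounded from below} if such a
number exists. In that case $(H+a)^{-1}$ is a bounded nonnegative operator,
equal to $(H_s+a)^{-1}$ on $(\mul H)^\perp$ and to $0$ on $\mul H$. As in
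\cite{BHSW}, the inequality $H_1\le H_2$ between selfadjoint relations bounded
from below means that
\begin{equation}\label{order}
 (H_2+a)^{-1}\le (H_1+a)^{-1}
\end{equation}
in the usual sense, where $a$ is admissible for both. It is well known that the
choice of $a$ does not matter; a proof is included in Remark~\ref{indep}.

\subsection{The negative index}

For a selfadjoint relation $H$ put
\[
 \sfi^-(H)=\dim\ran E((-\infty,0)),\qquad \sfi^0(H)=\dim\ker H .
\]
For bounded selfadjoint operators, $\sfi^-$ is clearly additive over orthogonal
sums, and $\sfi^-(A)=0$ if and only if $A\ge0$. The next lemma is a standard
form of Sylvester's law of inertia.

\begin{lemma}\label{sylv}
For a bounded selfadjoint operator $A$, the number $\sfi^-(A)$ is the largest
dimension of a subspace on which the form $(Ah,h)$ is negative definite. In
particular, it is invariant under bijective linear changes of the variable $h$,
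and $A\le B$ implies $\sfi^-(B)\le\sfi^-(A)$.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection of $A$ for $(-\infty,0)$. The form is
negative definite on $\ran P$. It is nonnegative on $\ker P$, so $P$ is
injective on every subspace on which the form is negative definite.
\end{proof}

The following lemma serves only to show that the inverses in the two theorems
can be compared.

\begin{lemma}\label{semi}
Under the hypotheses of Theorem~\ref{first} the relations $-H_j^{-1}$ are
bounded from below, and under those of Theorem~\ref{second} the relations
$H_j^{-1}$ are bounded from below, $j=1,2$.
\end{lemma}

\begin{proof}
If $\ran H_j$ is closed, the operator part of $H_j^{-1}$ is bounded by the
closed graph theorem. This gives the first claim. For the second, let $a>0$ be
admissible for $H_1$ and $H_2$, and put $S_j=I-a(H_j+a)^{-1}$. Then
$S_1\le S_2$. Moreover, $\sfi^-(S_j)=\sfi^-_j$, since $S_j=I$ on $\mul H_j$ and
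$1-a/(t+a)$ has the sign of $t$ for $t>-a$. Lemma~\ref{sylv} gives
$\sfi_2^-\le\sfi_1^-<\infty$. So $\sigma(H_j)\cap(-\infty,0)$ is a finite set
for $j=1,2$, and \eqref{spec} applies.
\end{proof}

\section{Antitonicity by a linear fractional transform}\label{main}

\subsection{An index identity for bounded operators}

\begin{proposition}\label{index}
Bounded selfadjoint operators $A$ and $B$ with bounded inverses satisfy
\begin{equation}\label{id}
 \sfi^-(A)+\sfi^-(B-A)=\sfi^-(B)+\sfi^-(A^{-1}-B^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
For $u,v\in\sH$ put $x=u-A^{-1}v$ and $y=u-B^{-1}v$. Then
\[
 (Ax,x)+((B-A)u,u)=(By,y)+((A^{-1}-B^{-1})v,v),
\]
because both sides equal $(Bu,u)-2\RE(u,v)+(A^{-1}v,v)$. The maps
$\{u,v\}\mapsto\{x,u\}$ and $\{u,v\}\mapsto\{y,v\}$ are linear bijections of
$\sH\times\sH$. By Lemma~\ref{sylv}, the operators $A\oplus(B-A)$ and
$B\oplus(A^{-1}-B^{-1})$ therefore have the same negative index.
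\end{proof}

\begin{remark}\label{indep}
For positive $A$ and $B$, \eqref{id} contains the familiar equivalence of
$A\le B$ and $B^{-1}\le A^{-1}$. If $a<b$ are admissible for $H_1$ and $H_2$,
then the positive operators $I+(b-a)(H_j+a)^{-1}$ have the inverses
$I-(b-a)(H_j+b)^{-1}$. Hence \eqref{order} holds for $a$ if and only if it
holds for $b$.
\end{remark}

\subsection{A transform which commutes with inversion}

Fix $\eps=\pm1$ and $a>1$. For each selfadjoint relation $H$ for which $a$ is
admissible, define the bounded selfadjoint operator
\[
 T(H)=aI-(a^2-\eps)(H+a)^{-1}.
\]
Since $a^2-\eps>0$, the definition \eqref{order} says that
\begin{equation}\label{mono}
 H_1\le H_2\quad\Longleftrightarrow\quad T(H_1)\le T(H_2).
\end{equation}

\begin{lemma}\label{transform}
If $a$ is admissible for both $H$ and $\eps H^{-1}$, then $T(H)$ has a bounded
inverse, and
\[
 T(\eps H^{-1})=\eps\,T(H)^{-1},\qquad
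 \sfi^-(T(H))=
 \begin{cases}
  \sfi^-(H), & \eps=1,\\
  \sfi^-(H)+\sfi^0(H), & \eps=-1.
 \end{cases}
\]
\end{lemma}

\begin{proof}
The graph of $(H+a)^{-1}$ consists of the pairs $\{ah+k,h\}$ with
$\{h,k\}\in H$. Thus
\[
 T(H)=\bigl\{\,\{ah+k,\ \eps h+ak\}:\ \{h,k\}\in H\,\bigr\}.
\]
Replacing $\{h,k\}$ by $\{k,\eps h\}$ gives
\[
 T(\eps H^{-1})=\bigl\{\,\{\eps h+ak,\ \eps(ah+k)\}:\ \{h,k\}\in H\,\bigr\}
 =\eps\,T(H)^{-1}.
\]
In particular, $T(H)^{-1}$ is a bounded operator.

Next, $T(H)$ equals $aI$ on $\mul H$ and $\varphi(H_s)$ on $(\mul H)^\perp$,
with $\varphi$ as in \eqref{phi}. Since $t+a>0$ on $\sigma(H)$, the negative
spectral subspace of $T(H)$ is $\ran E((-\infty,-\eps/a))$. By \eqref{spec},
every nonzero $t\in\sigma(H)$ satisfies $\eps/t>-a$. Hence $\sigma(H)$ does not
meet $[-1/a,0)$ if $\eps=1$, and it does not meet $(0,1/a]$ if $\eps=-1$. The
subspace in question is therefore $\ran E((-\infty,0))$ in the first case and
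$\ran E((-\infty,0])$ in the second.
\end{proof}

\subsection{The two antitonicity theorems}

\begin{proof}[Proof of Theorems~\ref{first} and~\ref{second}]
Take $\eps=-1$ for Theorem~\ref{first} and $\eps=1$ for Theorem~\ref{second}.
By Lemma~\ref{semi} some $a>1$ is admissible for the four relations $H_j$ and
$\eps H_j^{-1}$, $j=1,2$. Put $A=T(H_1)$ and $B=T(H_2)$. By
Lemma~\ref{transform} these operators have bounded inverses, and $\sfi^-(A)$
and $\sfi^-(B)$ are the two inertia numbers compared in the theorem. In
particular, $\sfi^-(A)<\infty$. By \eqref{mono} one has $A\le B$, so that
\eqref{id} becomes
\begin{equation}\label{defect}
 \sfi^-(A)=\sfi^-(B)+\sfi^-(A^{-1}-B^{-1}).
\end{equation}
Hence $\sfi^-(A)=\sfi^-(B)$ if and only if $B^{-1}\le A^{-1}$. By
Lemma~\ref{transform} the last inequality reads
\[
 \eps\,T(\eps H_2^{-1})\le\eps\,T(\eps H_1^{-1}).
\]
By \eqref{mono} this means $-H_1^{-1}\le-H_2^{-1}$ if $\eps=-1$, and
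$H_2^{-1}\le H_1^{-1}$ if $\eps=1$.
\end{proof}

The same proof measures how far the inequalities fail when the inertia numbers
differ.

\begin{corollary}
Under the hypotheses of Theorem~\ref{first}, for all sufficiently large $a$,
\[
 \sfi^-\bigl((-H_1^{-1}+a)^{-1}-(-H_2^{-1}+a)^{-1}\bigr)
 =(\sfi_1^-+\sfi_1^0)-(\sfi_2^-+\sfi_2^0).
\]
Under the hypotheses of Theorem~\ref{second}, for all sufficiently large $a$,
\[
 \sfi^-\bigl((H_2^{-1}+a)^{-1}-(H_1^{-1}+a)^{-1}\bigr)=\sfi_1^--\sfi_2^- .
\]
\end{corollary}

\begin{proof}
Insert
$A^{-1}-B^{-1}=\eps(a^2-\eps)\bigl((\eps H_2^{-1}+a)^{-1}
-(\eps H_1^{-1}+a)^{-1}\bigr)$
into \eqref{defect}.
\end{proof}

Related counts of the negative eigenvalues of a resolvent difference are given
in \cite[Corollary~1.12]{Sa} for abstract Dirichlet and Neumann operators, and
in \cite[Theorem~1.3]{BCLS1} for extensions of a symmetric operator with finite
defect numbers.

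\end{document}
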